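\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{THM}{Theorem}[section]
\newtheorem{COR}{Corollary}[section]
\newtheorem{LEM}{Lemma}[section]
\newtheorem{CLA}{Claim}[section]
\newtheorem{PRO}{Proposition}
\newtheorem{FAC}{Fact}
\newcommand{\ve}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{Nash-Williams-type and Ore-type conditions for spanning generalized Halin graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\emph{\textbf{Abstract}.}
A generalized Halin graph consists of a tree with no vertex of degree 2 and a cycle on the leaves of the tree. Chen, Shan, and Yang used the Regularity Lemma to prove that every sufficiently large 3-connected graph of order $n$ and minimum degree $\delta\ge(2n+3)/5$ has a spanning generalized Halin graph. We strengthen their theorem in two ways. First, for large $n$ it suffices that $\delta\ge\max\{(n+4)/3,(2\alpha+3)/3\}$, where $\alpha$ is the independence number. Second, for every $n\ge10^4$ it suffices that any two nonadjacent vertices have degree sum greater than $2\lfloor(2n+2)/5\rfloor$. All three degree bounds are best possible. The second result also yields a wheel-minor of order at least $(4n-1)/5$, which is optimal up to an additive constant. Neither proof uses the Regularity Lemma.

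\section{Introduction}

A spanning tree in which no vertex has degree 2 is a \emph{homeomorphically irreducible spanning tree (HIST)}. Take such a tree on at least four vertices and add a cycle whose vertices are exactly its leaves. The result is a \emph{generalized Halin graph}. It is a \emph{Halin graph}~\cite{Halin} if the cycle visits the leaves in the order given by a plane embedding of the tree. Albertson, Berman, Hutchinson, and Thomassen~\cite{ABHT} showed that a connected graph of order $n$ has a HIST if its minimum degree is at least $4\sqrt{2n}$, and Ito and Tsuchiya~\cite{IT} gave degree sum conditions for a HIST. A spanning Halin graph needs much more: Chen and Shan~\cite{CS} proved that for large $n$ the sharp minimum degree bound is $(n+1)/2$.

Generalized Halin graphs lie between these two structures. Chen, Shan, and Yang~\cite{CSY} proved that there is an $n_0$ such that \emph{every 3-connected graph of order $n\ge n_0$ with minimum degree at least $(2n+3)/5$ has a spanning generalized Halin graph}. Their $n_0$ comes from the Regularity Lemma and the Blow-up Lemma. We know of no later improvement of this theorem.

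The bound $(2n+3)/5$ is attained by complete bipartite graphs, which have large independent sets. For hamiltonian cycles, Nash-Williams~\cite{NW} showed that Dirac's bound $n/2$ drops in the absence of such sets: a 2-connected graph $G$ is hamiltonian if $\delta(G)\ge\max\{(n+2)/3,\alpha(G)\}$. Our first result is the exact counterpart of his theorem.

\begin{THM}\label{NWtype}
There is an integer $n_0$ such that every 3-connected graph $G$ of order $n\ge n_0$ with
\[
\delta(G)\ge\max\left\{\frac{n+4}{3},\ \frac{2\alpha(G)+3}{3}\right\}
\]
has a spanning generalized Halin graph. Neither term can be lowered.
\end{THM}

Since $\alpha(G)\le n-\delta(G)$, the hypothesis holds whenever $\delta(G)\ge(2n+3)/5$ and $n\ge 11$. So Theorem~\ref{NWtype} contains the theorem of~\cite{CSY}. It also shows that $\delta(G)\ge(n+4)/3$ is enough when $\alpha(G)\le(n+1)/2$, for instance when $G$ is regular or has a perfect matching.

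Our second result replaces the minimum degree condition of~\cite{CSY} by a degree sum condition, and makes the bound on $n$ explicit.

\begin{THM}\label{Oretype}
Let $G$ be a 3-connected graph of order $n\ge10^4$ in which any two nonadjacent vertices have degree sum greater than $2\lfloor(2n+2)/5\rfloor$. Then $G$ has a spanning generalized Halin graph whose tree has at least $(4n-6)/5$ leaves. The degree sum bound is best possible for every such $n$.
\end{THM}

In particular, one may take $n_0=10^4$ in the theorem of~\cite{CSY}. Contracting the non-leaves of the tree gives the following corollary, which improves the order $n/2$ obtained in~\cite{CSY}.

\begin{COR}\label{wheel}
Every graph satisfying the hypothesis of Theorem~\ref{Oretype} has a wheel-minor of order at least $(4n-1)/5$.
\end{COR}

We have not been able to decide whether the lower bounds on $n$ can be dropped altogether, and we know of no small counterexample to the existence statement of either theorem.

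As in~\cite{CSY}, we write \emph{SGHG} for spanning generalized Halin graph, and $L(T)$ and $S(T)$ for the sets of leaves and non-leaves of a tree $T$. In both proofs we first find a cycle whose complement is a connected dominating set, and only then construct the tree. Section~2 gives the sharpness examples, and Section~3 collects notation and lemmas. Theorems~\ref{NWtype} and~\ref{Oretype} are proved in Sections~4 and~5, respectively.

\section{The sharpness of Theorems~\ref{NWtype} and~\ref{Oretype}}

Generalized Halin graphs are 3-connected, so the connectivity assumption is necessary. The next proposition extends a count made in~\cite{CSY} for complete bipartite graphs.

\begin{PRO}\label{necessary}
If $G$ has an SGHG and $G-A$ has $t\ge2$ components, then $3|A|\ge2t+3$.
\end{PRO}

\begin{proof}
Let $T\cup C$ be the SGHG. We have $|A|\ge3$, and $A\not\subseteq L(T)$ because $T-A$ is disconnected. Hence $C$ meets at most $|A|-1$ components of $G-A$. If a component with vertex set $K$ avoids $C$, then at least
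\begin{equation}\label{count}
3|K|-(|K|-1)=2|K|+1\ge|K|+2
\end{equation}
edges of $T$ have an end in $K$. Suppose that $t'$ components avoid $C$. The edges counted in~\eqref{count} form a forest on these components and $A$, so $2t'\le|A|-1$. Thus $t\le3(|A|-1)/2$.
\end{proof}

Let $n\ge9$, and join a triangle $A$ completely to three disjoint cliques whose orders are as equal as possible and sum to $n-3$. This graph is 3-connected, with $\alpha=3$ and $\delta=\lceil(n+4)/3\rceil-1$. Suppose it has an SGHG $T\cup C$. For each of the three cliques $K$, the forest $T[K\cup A]$ has at most $|K|+2<2|K|+1$ edges, so $C$ meets $K$ by~\eqref{count}. Then $A\subseteq V(C)=L(T)$, which is impossible because $T-A$ is disconnected.

Next let $\delta\ge3$, $\alpha\ge2$, and $\delta+\alpha\le n$. Join $K_\delta$ completely to the disjoint union of $\alpha-1$ single vertices and $K_{n-\delta-\alpha+1}$. This graph is 3-connected, with minimum degree $\delta$ and independence number $\alpha$. By Proposition~\ref{necessary} it has no SGHG if $\delta<(2\alpha+3)/3$. So both terms in Theorem~\ref{NWtype} are sharp.

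Finally let $a=\lfloor(2n+2)/5\rfloor$. In $K_{a,n-a}$ any two nonadjacent vertices have degree sum at least $2a$, and there is no SGHG by Proposition~\ref{necessary}. The graph $K_{a+1,n-a-1}$ satisfies the hypothesis of Theorem~\ref{Oretype}, and each of its minors has a vertex cover of size at most $a+1$. Its wheel-minors therefore have order at most $2a+1\le(4n+9)/5$, so Corollary~\ref{wheel} is sharp up to an additive constant.

\section{Notations and Lemmas}

All graphs are finite and simple. We write $\Gamma(v,Y)$ for the set of neighbors of $v$ in $Y$, and put $\deg(v,Y)=|\Gamma(v,Y)|$ and $N(X,Y)=\bigcup_{v\in X}\Gamma(v,Y)$. A vertex \emph{misses} another if they are nonadjacent. The numbers of vertices on a longest path and on a longest cycle of $G$ are $p(G)$ and $c(G)$. A \emph{path cover} is a set of disjoint paths covering all vertices. A path is \emph{trivial} if it has one vertex, which then counts as both of its ends.

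A set $S$ is a \emph{connected dominating set (CDS)} if $G[S]$ is connected and every vertex outside $S$ has a neighbor in $S$. Every superset of a CDS is a CDS. The following lemma supplies all the trees we need.

\begin{LEM}\label{tree}
Let $S$ be a CDS of a graph $G$ of order $n$, and let $v_1,\dots,v_s$ be distinct vertices of $S$.
\begin{itemize}
\item[(a)] If $\deg(v_i)\ge2i+1$ for all $i$, then $G$ has a spanning tree in which every vertex outside $S$ is a leaf and every $v_i$ has degree at least 3.
\item[(b)] If $S=\{v_1,\dots,v_s\}$ and $n\ge2s+2$, the same holds with the condition on $v_s$ weakened to $\deg(v_s)\ge2s-1$.
\end{itemize}
\end{LEM}

\begin{proof}
Among the spanning trees in which every vertex outside $S$ is a leaf, choose $T$ so that the sequence $(\min\{3,\deg_T(v_i)\})_{i=1}^s$ is lexicographically largest. Suppose $\deg_T(v_i)\le2$, and root $T$ at $v_i$. Let $w$ be a neighbor of $v_i$ in $G$ whose parent $w'$ is not $v_i$. Then $w'\in S$. Replacing $ww'$ by $wv_i$ gives a spanning tree in which the degree of $v_i$ has gone up by one, that of $w'$ has gone down by one, and no other degree has changed. By the choice of $T$, we have $w'=v_h$ for some $h<i$, and $\deg_T(w')\le3$.

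Thus every neighbor of $v_i$ is a child of a vertex in $\{v_1,\dots,v_i\}$ that has at most two children. Hence $\deg(v_i)\le2i$. This proves (a), and it proves (b) unless $i=s$. In (b), some vertex of $S$ has at least three children because $n-1>2s$. So for $i=s$ we get $\deg(v_s)\le2(s-1)$, again a contradiction.
\end{proof}

\begin{COR}\label{finish}
If $G$ has a cycle $C$ such that $V(G)-V(C)$ contains a CDS and has at most $(\delta(G)-1)/2$ vertices, then $G$ has an SGHG.
\end{COR}

The next two lemmas are standard. The first combines greedy domination with the connecting argument of Duchet and Meyniel~\cite{DM}. The second is in the spirit of Bauer, Morgana, Schmeichel, and Veldman~\cite{BMSV}.

\begin{LEM}\label{cds}
Let $G$ have order $n$, let $X\subseteq W\subseteq V(G)$ with $G[W]$ connected, and let $0<\rho<1$. Suppose that every vertex not dominated by $X$ has at least $\rho n$ neighbors in $W$. Then $W$ contains a CDS of $G$ with at most $3(|X|+\rho^{-1}\ln n)+1$ vertices.
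\end{LEM}

\begin{proof}
Given any set of vertices not dominated by $X$, some vertex of $W$ is adjacent to at least a $\rho$-fraction of them. So $X$ extends to a dominating set $D\subseteq W$ of $G$ with $|D|\le|X|+\rho^{-1}\ln n+1$. While the current set is disconnected, two of its components are at distance at most 3 in $G[W]$, and we join them by adding at most two vertices. The final set has at most $3|D|-2$ vertices.
\end{proof}

\begin{LEM}\label{successors}
Let $G$ be connected with $p(G)\le c(G)+1$, and let $C$ be a longest cycle, with a fixed orientation. Put $R=V(G)-V(C)$ and $N=N(R,V(G))$. Then $N\subseteq V(C)$, and the set $N^+$ of successors of the vertices of $N$ is such that $R\cup N^+$ is independent. In particular, no two vertices of $N$ are consecutive on $C$.
\end{LEM}

\begin{proof}
An edge inside $R$ would give a path on $c(G)+2$ vertices, so $R$ is independent. Let $u\in N$ have the neighbor $x\in R$. If $u^+$ has a neighbor $y\in R$, consider $xu\overleftarrow{C}u^+y$. If $u^+$ is adjacent to $v^+$, where $v\in N$ has the neighbor $y\in R$, consider $xu\overleftarrow{C}v^+u^+\overrightarrow{C}vy$. In each case we get a path on $c(G)+2$ vertices if $x\ne y$, and a cycle longer than $C$ if $x=y$.
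\end{proof}

We use the following known results on paths and cycles.

\begin{LEM}[Ozeki and Yamashita~\cite{OY}]\label{OY}
Let $G$ be a 3-connected graph in which any three pairwise nonadjacent vertices have degree sum at least $\sigma$. Then $c(G)\ge\sigma-3$ or $p(G)\le c(G)+1$.
\end{LEM}

\begin{LEM}[Enomoto~\cite{En}]\label{En}
In a 3-connected graph $G$ of order $n$, any two vertices are joined by a path on at least $\min\{n,2\delta(G)-1\}$ vertices.
\end{LEM}

\begin{LEM}[Ore~\cite{Ore}]\label{Ore}
A graph of order $n$ is hamiltonian-connected if any two nonadjacent vertices have degree sum at least $n+1$.
\end{LEM}

\begin{LEM}[Moon and Moser~\cite{MM}]\label{MM}
A bipartite graph with $\nu\ge2$ vertices on each side is hamiltonian if any two nonadjacent vertices on opposite sides have degree sum at least $\nu+1$.
\end{LEM}

\begin{LEM}\label{cover}
Every graph $G$ has a path cover with at most $\alpha(G)$ paths. If $G$ has an induced path on three vertices, then $\alpha(G)-1$ paths suffice.
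\end{LEM}

\begin{proof}
A complete component needs one path. Let $F$ be a non-complete component and $a=\alpha(F)$. The join of $F$ and $K_{a-1}$ is $a$-connected with independence number $a$, so it is hamiltonian by the Chv\'atal--Erd\H{o}s theorem~\cite{CE}. Deleting the $K_{a-1}$ from a hamiltonian cycle leaves at most $a-1$ paths.
\end{proof}

\section{Proof of Theorem~\ref{NWtype}}

Throughout this section $G$ is 3-connected, its order $n$ is sufficiently large, and $\delta=\delta(G)$ and $\alpha=\alpha(G)$ satisfy
\begin{equation}\label{hyp}
n\le3\delta-4\qquad\text{and}\qquad\alpha\le(3\delta-3)/2.
\end{equation}
Let $\ell=13\ln n$. For $\rho=1/4$ and $X=\emptyset$, Lemma~\ref{cds} gives a CDS with at most $\ell$ vertices. We single out two extremal cases.

\head{Extremal Case 1.} $G$ has a vertex-cut with fewer than $2\ell$ vertices.

\head{Extremal Case 2.} $G$ has an independent set $I_0$ with $|I_0|\ge3\delta/2-3\ell$, and a set $A_0$ with $|A_0|\le\delta+2\ell$ such that $G-A_0$ has at least $\delta-18\ell$ isolated vertices.

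\medskip
Theorem~\ref{NWtype} follows from the next three statements.

\begin{THM}[Non-extremal Case]\label{nonext}
If $G$ is in neither extremal case, then $G$ has an SGHG.
\end{THM}

\begin{THM}[Extremal Case 1]\label{ext1}
If $G$ is in Extremal Case 1, then $G$ has an SGHG.
\end{THM}

\begin{THM}[Extremal Case 2]\label{ext2}
If $G$ is in Extremal Case 2, then $G$ has an SGHG.
\end{THM}

\subsection{Proof of Theorem~\ref{nonext}}

Suppose that $G$ has no SGHG and is not in Extremal Case 1. We show that it is in Extremal Case~2. Let $S_0$ be a CDS with $|S_0|\le\ell$. Then $G'=G-S_0$ is 3-connected and $\delta(G')\ge\delta-\ell$. Put $r=|V(G')|-c(G')$. By Corollary~\ref{finish}, $r>(\delta-1)/2-\ell$. Hence $c(G')\le n-r<3(\delta-\ell)-3$, and Lemma~\ref{OY} gives $p(G')\le c(G')+1$.

Choose a longest cycle $C$ of $G'$ for which the set $N$ of Lemma~\ref{successors} is as large as possible, and let $R=V(G')-V(C)$. The set $I_0=R\cup N^+$ is independent, so
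\[
\delta-\ell\le|N|\le\alpha-r\le\delta+\ell\qquad\text{and}\qquad|I_0|=r+|N|\ge3\delta/2-3\ell.
\]
Each vertex of $R$ misses at most $2\ell$ vertices of $N$. Call a vertex of $N$ \emph{poor} if it misses more than $r/3$ vertices of $R$. There are at most $6\ell$ poor vertices.

The graph $C-N$ consists of $|N|$ paths, and at least $3|N|-|V(C)|\ge r-3\ell$ of them are trivial. So at least $r-15\ell$ vertices $y$ lie on $C$ between two vertices of $N$ that are not poor. Fix such a $y$. Its two neighbors on $C$ have at least $r/3$ common neighbors in $R$. A vertex of $N$ with only one neighbor in $R$ is poor, so we can choose such a common neighbor $x$ with every vertex of $N$ having a neighbor in $R-\{x\}$.

Replace $y$ by $x$ on $C$; this is one step of Woodall's hopping argument~\cite{Wo}. For the new longest cycle, the set of Lemma~\ref{successors} contains $N\cup\Gamma(y,V(G'))$. By the choice of $C$, we get $\Gamma(y,V(G'))\subseteq N$.

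Let $A_0=N\cup S_0$. Then $|A_0|\le\delta+2\ell$, and $G-A_0$ has at least $r+(r-15\ell)\ge\delta-18\ell$ isolated vertices. So $G$ is in Extremal Case 2. \qed

\subsection{Proof of Theorem~\ref{ext1}}

\head{Step 1. Partitioning.}
Take a vertex-cut with fewer than $2\ell$ vertices. If it leaves exactly two components and one of them has a vertex-cut with fewer than $2\ell$ vertices, add that cut as well. Call the resulting set $Z$, so $|Z|<4\ell$. Each component of $G-Z$ has minimum degree at least $\delta-4\ell$. By~\eqref{hyp} there are two or three components, each of order at most $2\delta+4\ell$. Denote their vertex sets by $V_i$.

If there are three, then $|V_i|\le\delta+8\ell$, so any two vertices of $V_i$ have at least $\delta-16\ell$ common neighbors in $V_i$. In all cases, therefore, no $G[V_i]$ has a vertex-cut with fewer than $2\ell$ vertices.

\head{Step 2. Finding a short non-separating cycle.}
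We find a cycle $C_0$ that has at least one edge and at most six vertices in each $V_i$, such that $G-V(C_0)$ is connected. Each set $V_i-V(C_0)$ will be connected, and each vertex of $Z$ will have a neighbor in one of these sets. So for the last requirement it is enough to link these sets to one another in $G-V(C_0)$.

Suppose there are two components. By Menger's theorem there are three disjoint $(V_1,V_2)$-paths $P_1,P_2,P_3$ with interiors in $Z$. For $i=1,2$, join the ends of $P_1$ and $P_2$ in $V_i$ by a shortest path in $G[V_i]-V(P_3)$. This path has at most six vertices, since $G[V_i]-V(P_3)$ has no three vertices with disjoint closed neighborhoods. This gives $C_0$, and $P_3$ is the required link.

Suppose there are three components. Say that $z\in Z$ \emph{meets} $V_i$ if $\deg(z,V_i)\ge20$. Every $z$ meets some $V_i$. Let $z_0$ count the vertices of $Z$ that meet all three sets, and let $z_{ij}$ count those that meet exactly $V_i$ and $V_j$. Fewer than $80\ell$ vertices of $V_i$ have a neighbor in $Z$ that does not meet $V_i$. Choose a vertex without such a neighbor in each $V_i$, and add the three degrees. This gives $3\delta\le n-3+z_{12}+z_{13}+z_{23}+2z_0$, so by~\eqref{hyp},
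\begin{equation}\label{seven}
z_{12}+z_{13}+z_{23}+2z_0\ge7.
\end{equation}
Below, each visit of $C_0$ to a set $V_i$ is a path on three vertices, and there are at most two visits to each set. These paths can be chosen greedily, disjoint from each other and from any one prescribed vertex of $V_i$.

Assume first that $z_{ij}+z_0\le3$ for all three pairs. Then~\eqref{seven} gives $z_{ij}\ge1$ for each pair. Let $C_0$ visit $V_1,V_2,V_3$ in turn, using one vertex of each of the three types. If $z_0\ge1$, a vertex meeting all three sets is the required link. If $z_0=0$, at least four vertices meeting two sets are unused, with at most two of each type. So two types are still present, and they link the three sets.

Assume now, by symmetry, that some set $M\subseteq Z$ of four vertices consists of vertices meeting both $V_1$ and $V_2$. Take three disjoint paths $P_1,P_2,P_3$ from $V_3$ to $V_1\cup V_2\cup M$ with interiors in $Z-M$.
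\begin{itemize}
\item If $P_1$ and $P_2$ both end in $V_1$, choose $m,m'\in M$ on none of the paths, and let $C_0$ follow $V_3,P_1,V_1,m,V_2,m',V_1,P_2$. The case in which both end in $V_2$ is symmetric.
\item Otherwise, extend by one edge those of $P_1,P_2$ that end in $M$, so that (after relabeling) $P_1$ ends in $V_1$ and $P_2$ ends in $V_2$. Choose $m\in M$ on none of the paths, and let $C_0$ follow $V_3,P_1,V_1,m,V_2,P_2$.
\end{itemize}
In both cases we choose $C_0$ disjoint from $P_3$, and it uses at most three vertices of $M$. A vertex of $M-V(C_0)$ and the path $P_3$ provide the links.

\head{Step 3. Extending the cycle.}
By Lemma~\ref{cds}, $V(G)-V(C_0)$ contains a CDS $S_0$ of $G$ with $|S_0|\le\ell$. For each $i$ choose an edge $x_iy_i$ of $C_0$ inside $V_i$. Obtain $G_i$ from $G[V_i]$ by deleting $S_0$ and the vertices of $C_0$ other than $x_i,y_i$. Then $G_i$ is 3-connected, has order at most $2\delta+4\ell$, and has minimum degree at least $\delta-6\ell$. By Lemma~\ref{En} it has an $(x_i,y_i)$-path omitting at most $16\ell+1$ of its vertices. Replace each edge $x_iy_i$ by this path. The new cycle avoids $S_0$ and omits only $O(\ell)$ vertices of $G$, so Corollary~\ref{finish} applies. \qed

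\subsection{Proof of Theorem~\ref{ext2}}

Fix $\ve=10^{-3}$ and $\lambda=\ve^{-2}$. Write $i(H)$ for the number of isolated vertices of a graph $H$.

\head{Step 1. Repartitioning.}
Among all sets $A$ with $i(G-A)\ge1$, choose one maximizing $i(G-A)-\lambda|A|$. Let $I$ be the set of isolated vertices of $G-A$, let $Q=V(G)-A-I$, and write $|A|=\delta+k$, where $k\ge0$. Comparison with $A_0$ gives $|I|-\lambda k\ge(1-\ve)\delta$. Since $|I|+\alpha(G[Q])\le\alpha\le3\delta/2$, we obtain
\begin{equation}\label{sizes}
|I|\ge(1-\ve)\delta,\quad k\le0.6\ve^2\delta,\quad|Q|\le(1+\ve)\delta,\quad\alpha(G[Q])\le(1/2+\ve)\delta.
\end{equation}
For $y\in Q$ put $d_y=\deg(y,Q)\ge1$. A vertex of $I$ misses at most $k$ vertices of $A$, and a vertex $y\in Q$ misses at most $k+d_y$. Let $B$ be the set of vertices of $A$ that miss more than $\ve\delta$ vertices of $I$. Then $|B|\le k|I|/(\ve\delta)\le\ve\delta$.

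\begin{FAC}\label{isolated}
For every $W\subseteq Q$ we have $i(G[Q-W])\le\lambda|W|$.
\end{FAC}

This follows by comparing $A$ with $A\cup W$.

\begin{FAC}\label{private}
Each $z\in B$ can be assigned three neighbors $x_z,y_z,y_z'\in I$ so that all $3|B|$ vertices are distinct.
\end{FAC}

Indeed, let $B'\subseteq B$. Either $N(B',I)=I$, or comparing $A$ with $A-B'$ gives $|N(B',I)|\ge\lambda|B'|$. In both cases $|N(B',I)|\ge3|B'|$, and Hall's theorem applies.

\begin{FAC}\label{Q0}
There is an independent set $Q_0\subseteq Q$ with $|Q-Q_0|\le(1/2+\ve)\delta$. In particular, $d_y\le(1/2+\ve)\delta$ for $y\in Q_0$.
\end{FAC}

To see this, note first that $I_0\cap I\ne\emptyset$. Otherwise a vertex of $I_0-A$ would have degree at most $n-|I|-|I_0|<\delta$. A vertex of $I_0\cap I$ misses all of $I_0\cap A$, so $|I_0\cap A|\le k$. Hence $Q_0=I_0\cap Q$ satisfies $|Q-Q_0|\le n-|A|-(|I_0|-k)\le\delta/2+3\ell$.

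\head{Step 2. Covering $Q$ by a forest.}
In the tightest case the non-leaves in $I$ will need every vertex of $A$ as a tree neighbor. So the non-leaves in $Q$ must find their children inside $Q$. The following claim arranges this.

\begin{CLA}\label{forest}
There are sets $J\subseteq A-B$ and $D\subseteq Q$, and a forest $F\subseteq G$ with vertex set $J\cup Q$, with the following properties.
\begin{itemize}
\item[(i)] Each component of $F$ has exactly one vertex in $J$. In $F$, the vertices of $D$ have degree at least 3, and those of $Q-D$ have degree 1.
\item[(ii)] We have $k+1\le|J|\le k+2$, and the number $q$ of paths in a minimum path cover of $G[Q-D]$ satisfies $|I|+q-|A|+|J|\le(\delta-1)/2$.
\item[(iii)] Either $|D|\le\ve\delta$, or every component of $G[Q]$ is complete and has at least two vertices outside $D$.
\end{itemize}
\end{CLA}

\begin{proof}
\textbf{Case A.} $k=0$, $G[Q]$ is a disjoint union of $t\ge0$ cliques, and $|I|+t>(3\delta-5)/2$.

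Here $B=\emptyset$. Choose two vertices in each clique. A vertex in a clique of order $m$ misses at most $m-1$ vertices of $A$. So the number of vertices of $A$ that miss some chosen vertex is at most
\[
2(|Q|-t)=2(n-\delta-|I|-t)<2(2\delta-4)-(3\delta-5)<\delta.
\]
Hence some $a\in A$ is adjacent to all chosen vertices. Put $J=\{a\}$. For a clique of order 2, join both of its vertices to $a$. For a larger clique, put one chosen vertex in $D$, and join it to $a$ and to the rest of the clique. Then (i) and (iii) hold. Also $q=t$ and $|I|+t\le\alpha$, so (ii) follows from~\eqref{hyp}.

\head{Case B.} Case A does not hold.

Let $W_0$ be the vertex set of an induced three-vertex path in $G[Q]$, or $W_0=\emptyset$ if there is none. We shall have $|J|=j:=\max\{k+1,2\}$ and $D\cap W_0=\emptyset$, and these two properties imply (ii). Indeed, if $k\ge1$, then Lemma~\ref{cover} gives $|I|+q\le\alpha$, which suffices. If $k=0$, we need $|I|+q\le(3\delta-5)/2$. This follows from Lemma~\ref{cover} and~\eqref{hyp} when $W_0\ne\emptyset$, and from the failure of Case A when $W_0=\emptyset$.

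\emph{Choosing $J$.} Call $y\in Q$ \emph{large} if $d_y>0.6\delta$, and \emph{medium} if $y\notin W_0$ and $\delta^{2/3}<d_y\le0.6\delta$. Take a maximal sequence $u_1,\dots,u_h$ of medium vertices such that each $u_i$ has at least $0.9d_{u_i}$ neighbors in $Q$ outside $N(\{u_1,\dots,u_{i-1}\},Q)$. Then $\sum_id_{u_i}\le|Q|/0.9\le1.12\delta$, and so $h\le1.12\delta^{1/3}$. By maximality, every medium vertex has at least $\delta^{2/3}/10$ neighbors in $N(\{u_1,\dots,u_h\},Q)$.

Let $J$ be a uniformly random $j$-subset of $A-B$. Suppose $y\in Q$ misses $b\le k+d_y$ vertices of $A-B$. The probability that $y$ has no neighbor in $J$ is $0$ if $b<j$. Otherwise it is
\[
\prod_{i=0}^{j-1}\frac{b-i}{|A-B|-i}\le\left(\frac{d_y+1}{(1-2\ve)\delta}\right)^2\le1.01\left(\frac{d_y+1}{\delta}\right)^2,
\]
where we kept only the last two factors and used $j\ge k+1$. Consequently:
\begin{itemize}
\item with probability at most $1.02\cdot0.6\cdot1.12<0.7$, some $u_i$ has no neighbor in $J$;
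\item with probability $O(\delta^{-0.1})$, some $y$ with $d_y\le\delta^{0.45}$ has no neighbor in $J$;
\item with probability at most $0.1$, more than $11\delta^{1/3}$ vertices $y$ with $d_y\le\delta^{2/3}$ have no neighbor in $J$ (by Markov's inequality).
\end{itemize}
Fix $J$ for which none of these events occurs. Let $U$ be the set of vertices of $Q$ that are neither medium nor large and have no neighbor in $J$. Then $|U|\le11\delta^{1/3}+3$, and $d_y>\delta^{0.45}$ for all $y\in U$.

\emph{Growing $F$.} We build $F$ as a forest with roots $J$. Initially $D=\emptyset$, and each vertex of $Q$ with a neighbor in $J$ is a child of one such neighbor. At all times $D$ will be the set of vertices of $Q$ that have children, and each vertex of $D$ will have two \emph{marked} children. Let $W$ be the current union of $W_0$, $D$, and the marked vertices, so $|W|\le3|D|+3$.

Let $w\in(V(F)\cap Q)-W$, and let $w',w''\in Q$ be two neighbors of $w$, each lying outside $V(F)\cap W$. To \emph{expand} $w$, make $w'$ and $w''$ marked children of $w$, detaching them from their old parents if they have any. Then make all other vertices of $\Gamma(w,Q)-V(F)$ children of $w$, and add $w$ to $D$. Only unmarked leaves are moved, so the properties above are preserved, as is $D\cap W_0=\emptyset$. We shall make $O(\delta^{1/3}\ln\delta)$ expansions in all, so $|W|\le\delta^{0.4}$ throughout.

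Suppose that each vertex of a set $Y\subseteq Q-V(F)$ has at least $m\ge\delta^{0.45}/2$ neighbors in $V(F)\cap Q$. We claim that $Y$ can be brought into $F$ by at most
\begin{equation}\label{steps}
\min\left\{|Y|,\ 1+\frac{2|Q|}{m}\ln n\right\}
\end{equation}
expansions. Let $Y'\ne\emptyset$ be the part of $Y$ still outside $F$. Some $w\in(V(F)\cap Q)-W$ has at least $m|Y'|/(2|Q|)$ neighbors in $Y'$. If $m|Y'|/(2|Q|)>1$, expand $w$, marking two of these neighbors. Otherwise take any $y\in Y'$. It has at least $m-|W|>\lambda(|W|+1)$ neighbors in $(V(F)\cap Q)-W$. By Fact~\ref{isolated}, one of them has a neighbor $w'\in Q-W-\{y\}$. Expand it, marking $y$ and $w'$. Either way $|Y'|$ drops by at least $\max\{1,m|Y'|/(2|Q|)\}$, which proves~\eqref{steps}.

Now expand $u_1,\dots,u_h$, marking vertices outside $W\cup\{u_1,\dots,u_h\}$. Then apply~\eqref{steps} three times.
\begin{itemize}
\item Add the remaining medium vertices, with $m=\delta^{2/3}/10$.
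\item Add the remaining large vertices, with $m=0.09\delta$. This is allowed because, by Fact~\ref{Q0}, a large vertex has at least $0.099\delta$ neighbors in $Q_0$, and $Q_0-U$ already lies in $F$.
\item Add the remaining vertices of $U$, with $m=\delta^{0.45}/2$.
\end{itemize}
This takes $O(\delta^{1/3}\ln\delta)$ expansions. Now $V(F)=J\cup Q$, and (i) and (iii) hold.
\end{proof}

\head{Step 3. Preparing paths in $Q$.}
Let $\mathcal P$ be a minimum path cover of $G[Q-D]$. It has $q\le(1/2+\ve)\delta$ paths by Lemma~\ref{cover} and~\eqref{sizes}. If
\begin{equation}\label{main}
q\ge|Q|-(1-6\ve)\delta+2,
\end{equation}
we leave $\mathcal P$ unchanged.

Suppose that~\eqref{main} fails. Then
\begin{equation}\label{slack}
q<7\ve\delta+2,\qquad|Q|>(1-6\ve)\delta-2,\qquad|I|\le(1+6\ve)\delta.
\end{equation}
Also $|D|\le\ve\delta$, since the other alternative in Claim~\ref{forest}(iii) gives $q\ge|Q_0|$ and hence~\eqref{main}. Replace each path of $\mathcal P$ by its shortest subpath containing all its vertices of $Q_0$, and discard the paths that avoid $Q_0$. As $Q_0$ is independent, the new paths cover at least $2|Q_0-D|-q$ vertices. So the number of vertices of $Q$ that they do not cover is at most
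\begin{equation}\label{uncovered}
2|Q-Q_0|-|Q|+2\ve\delta+q\le18\ve\delta.
\end{equation}

In either case let $q'\le q$ be the number of paths now in $\mathcal P$. Let $J'$ be a smallest set with $J\subseteq J'\subseteq A-B$ and
\[
r:=|I|+q'-|A|+|J'|\ge3\ve\delta.
\]
Then $|J'|\le5\ve\delta$ by~\eqref{sizes}, and $r\le(\delta-1)/2$ by Claim~\ref{forest}(ii). Put $A'=A-B-J'$. Since $|A-A'|\le6\ve\delta$, we have
\begin{equation}\label{degA}
\deg(y,A')\ge(1-6\ve)\delta-d_y\ \text{ for }y\in Q,\qquad\deg(y,A')\ge(1-6\ve)\delta\ \text{ for }y\in I.
\end{equation}

\head{Step 4. Forming the cycle.}
List the nontrivial paths of $\mathcal P$, then the trivial paths of $\mathcal P$, and then the paths $y_zzy_z'$ for $z\in B$.

\begin{CLA}\label{ends}
Each end of the $i$-th path has at least $i+1$ neighbors in $A'$.
\end{CLA}

\begin{proof}
There are at most $(1/2+2\ve)\delta$ paths, so~\eqref{degA} settles the paths $y_zzy_z'$. If~\eqref{main} fails, the ends of the paths of $\mathcal P$ lie in $Q_0$, and so have at least $(1/2-7\ve)\delta\ge q+1$ neighbors in $A'$.

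Assume now that~\eqref{main} holds, and that $\mathcal P$ has $q_2$ nontrivial paths. By minimality, ends of different paths are nonadjacent. So an end $y$ of a nontrivial path has $d_y\le|Q|-q-q_2+1$. By~\eqref{main} and~\eqref{degA}, $\deg(y,A')\ge q_2+1$.

If $y$ forms a trivial path, then $|D|\le\ve\delta$ by Claim~\ref{forest}(iii). By minimality, $y$ is adjacent neither to an end nor to two consecutive vertices of another path. Hence $d_y\le(|Q|-q)/2+\ve\delta$, and $\deg(y,A')\ge(1/2-8\ve)\delta+q/2\ge q+1$.
\end{proof}

Start with the linear forest formed by the listed paths and the isolated vertices of $A'$. Treat the paths in order. Join each end to a neighbor in $A'$ that currently has degree at most 1 and lies in a different component. When we treat an end of the $i$-th path, at most $i-1$ vertices of $A'$ have degree 2, and at most one further vertex of $A'$ lies in the component of that end. So Claim~\ref{ends} allows us to continue. We finish with $\mu=|A'|-q'-|B|\ge2$ disjoint paths, all of whose ends lie in $A'$.

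Order these $\mu$ paths cyclically. Join consecutive ones through distinct common neighbors in $I$, avoiding all the vertices $x_z,y_z,y_z'$. Since $|I|-2|B|-\mu=r$, more than $r-|B|\ge2\ve\delta$ unused candidates remain at each choice. The two ends to be joined miss at most $2\ve\delta$ vertices of $I$ in total, so a choice is always possible.

We obtain a cycle $C$. The set $R=I-V(C)$ has exactly $r$ vertices and contains every $x_z$. The vertex set of $C$ consists of $A-J'$, $I-R$, and the vertices of the paths of $\mathcal P$.

\head{Step 5. Forming an SGHG.}
Every vertex of $I$ has a neighbor in $J$, because $|J|>k$. Since $r\ge3\ve\delta$, any two vertices of $A-B$ have a common neighbor in $R$. Each $z\in B$ is adjacent to $x_z\in R$. Hence $J'\cup R$ is a CDS of $G[A\cup R]$, and by Claim~\ref{forest}(i), $J'\cup R\cup D$ is a CDS of $G$. It is disjoint from $C$.

If~\eqref{main} fails, then $r\le19\ve\delta$ by~\eqref{slack}. By~\eqref{uncovered}, $C$ omits at most $42\ve\delta$ vertices of $G$, and Corollary~\ref{finish} applies.

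Suppose that~\eqref{main} holds. In $G[A\cup R]$ every vertex of $R$ has degree at least $\delta\ge2r+1$. By Lemma~\ref{tree}(a), this graph has a spanning tree $T_1$ in which the vertices of $A-J'$ are leaves and those of $R$ have degree at least 3. Each vertex of $J'$ has at least $(1/2-2\ve)\delta\ge2|J'|$ neighbors in $I-R$. So we can attach every vertex of $I-R$ as a leaf to $J'$ in such a way that each vertex of $J'$ receives at least two. These edges, together with $T_1$ and $F$, form a HIST $T$ of $G$ with $S(T)=J'\cup R\cup D$. Then $L(T)=V(C)$, and $T\cup C$ is an SGHG. \qed

\section{Proof of Theorem~\ref{Oretype}}

Let $d=\lceil(2n+3)/5\rceil$ and $\delta=\delta(G)$. Any two nonadjacent vertices have degree sum at least $2d-1$, so any three pairwise nonadjacent vertices have degree sum at least $3d-2$. Since $n\ge10^4$, we have
\[
d>0.4n\ge4000,\qquad n\le(5d-3)/2,\qquad\ln n\le d/400.
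\]
Call a vertex \emph{light} if its degree is less than $d$, and \emph{heavy} otherwise. The set $K$ of light vertices is a clique, possibly empty.

It suffices to find a cycle $C$ such that $S=V(G)-V(C)$ satisfies
\begin{equation}\label{goal}
S\text{ is a CDS},\qquad|S|\le(d+1)/2,\qquad|S\cap K|\le(\delta-1)/2.
\end{equation}
Indeed, listing the light vertices of $S$ first, Lemma~\ref{tree}(b) then gives a HIST $T$ with $S(T)=S$. Moreover $|L(T)|\ge n-(d+1)/2\ge(4n-6)/5$. We distinguish three cases.

\subsection{The case $\delta<d/4$}

Let $v_0$ have degree $\delta$, and let $U$ be the set of vertices other than $v_0$ that miss $v_0$. All vertices of $U$ are heavy. We have $\delta(G[U])\ge2d-1-2\delta$ and $|U|=n-\delta-1$, so $2\delta(G[U])-|U|>3d/4$. By Lemma~\ref{Ore}, $G[U]$ is hamiltonian-connected after the deletion of any set of at most $d/2$ vertices. Also, every heavy vertex has at least $3d/4-1$ neighbors in $U$.

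We choose a path $P_0$ with heavy ends and light interior, a heavy vertex $y\notin V(P_0)$, and a set $X$ dominating $K$, as follows.
\begin{itemize}
\item If $K=\{v_0\}$, take three neighbors $y,y',y''$ of $v_0$. Let $P_0=y'v_0y''$ and $X=\{y\}$.
\item If $K=\{x,x'\}$, then each of $x,x'$ has at least two heavy neighbors, and together they have at least three. So $x$ has a heavy neighbor $y$ such that $x'$ has two other heavy neighbors $y',y''$. Let $P_0=y'x'y''$ and $X=\{x\}$.
\item If $|K|\ge3$, take independent edges $xy,x'y',x''y''$ with $x,x',x''$ light and $y,y',y''$ heavy. They exist by Menger's theorem. Let $P_0=y'x'\cdots x''y''$ have interior $K-\{x\}$, and let $X=\{x\}$.
\end{itemize}
Extend $P_0$ at each end by one vertex of $U-\{y\}$, obtaining a path $P$ with ends $u,u'$. Then $G-V(P)$ is connected, and every heavy vertex has at least $3d/4-5\ge n/4$ neighbors outside $P$. By Lemma~\ref{cds}, $G$ has a CDS $S_0$ disjoint from $P$ with $|S_0|\le12\ln n+4\le d/25$.

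Close $P$ into a cycle $C$ by a hamiltonian $(u,u')$-path of $G[U]-S_0-(V(P)-\{u,u'\})$. Then $S_0\subseteq S$, $|S|\le d/25+d/4+1$, and $|S\cap K|\le1$. So~\eqref{goal} holds.

\subsection{The case $\delta\ge d/4$ with a small vertex-cut}

Suppose that $G$ has a vertex-cut $Z$ with $|Z|\le d/40$. Three vertices from different components of $G-Z$ would have degree sum at most $n+2|Z|<3d-2$. So there are exactly two components, with vertex sets $V_1$ and $V_2$, and $|V_i|\ge\delta-|Z|\ge0.225d$.

Let $u,v\in V_i$ be nonadjacent, and put $\sigma=\deg(u,V_i)+\deg(v,V_i)$. Then $\sigma\ge2d-1-2|Z|$. A vertex of the other component has degree at most $n-|V_i|-1$, so $u$ and $v$ both have degree at least $2d-n+|V_i|$. This gives $\sigma\ge2|V_i|-d+3-2|Z|$. Averaging the two bounds, we get $\sigma\ge|V_i|+0.45d$. Hence $u$ and $v$ have at least $0.45d$ common neighbors in $V_i$. By Lemma~\ref{Ore}, $G[V_i]$ is hamiltonian-connected after the deletion of any set of at most $d/5$ vertices.

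Take three disjoint $(V_1,V_2)$-paths $P_1,P_2,P_3$ with interiors in $Z$. In each $V_i$, join the ends of $P_1$ and $P_2$ by a path on at most three vertices that avoids $P_3$. This gives a cycle $C_0$. Every vertex has at least $0.225d-6\ge n/12$ neighbors in $(V_1\cup V_2)-V(C_0)$, and $G-V(C_0)$ is connected through $P_3$. By Lemma~\ref{cds}, $G$ has a CDS $S_0$ disjoint from $C_0$ with $|S_0|\le0.09d+1$.

Replace the part of $C_0$ in each $V_i$ by a hamiltonian path of $G[V_i]-S_0$ with the same ends. For the resulting cycle, $S_0\subseteq S\subseteq S_0\cup Z$. Thus $|S|\le0.115d+1\le(d/4-1)/2$, and~\eqref{goal} holds.

\subsection{The case $\delta\ge d/4$ with no small vertex-cut}

Suppose that every vertex-cut has more than $d/40$ vertices.

\head{Step 1. Finding a large independent set.}
Apply Lemma~\ref{cds} with $W=V(G)$ and $\rho=0.4$, where $X$ consists of one light vertex if there is one and is empty otherwise. We get a CDS $S_0$ with $|S_0|\le7.5\ln n+4\le d/50$. The graph $G'=G-S_0$ is 3-connected, and in it any three pairwise nonadjacent vertices have degree sum at least $3d-2-3d/50>n+3$. So $p(G')\le c(G')+1$ by Lemma~\ref{OY}.

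Apply Lemma~\ref{successors} to a longest cycle of $G'$. The vertices of $G'$ off this cycle are independent, so at most one of them is light. Hence~\eqref{goal} holds unless there are more than $(d+1)/2-d/50$ of them. In that event one of them is heavy, so $|N|\ge d-d/50$, and the lemma gives an independent set of more than $1.46d+1/2$ vertices. Delete its light vertex, if any, and extend it to a set $I$ that is maximal among independent sets of heavy vertices.

Put $A=V(G)-I$ and $|A|=d+k$. Then
\[
1.45d\le|I|\le1.5d\qquad\text{and}\qquad0\le k<d/25,
\]
and every vertex of $I$ misses at most $k$ vertices of $A$. Let $B$ be the set of vertices of $A$ that miss more than $|I|/4$ vertices of $I$, so $|B|\le4k$.

\head{Step 2. Choosing the non-leaves.}
Let $J_0\subseteq B$ be maximal subject to $|N(J_0,I)|\le3|J_0|$. As $12k<|I|$, some vertex of $I$ misses all of $J_0$, so $|J_0|\le k$. By maximality and Hall's theorem, each $z\in B-J_0$ can be assigned three neighbors $x_z,y_z,y_z'\in I-N(J_0,I)$ so that all these vertices are distinct. Obtain $I'$ from $I$ by deleting all the $y_z$ and $y_z'$. Then $|I-I'|\le8k$, so every vertex of $A-B$ has a neighbor in $I'$.

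Extend $J_0$ to a set $J_1$ of exactly $k$ vertices by adding vertices of $A-B$. Consider the components of $G[J_1\cup I']$ that meet $J_1$, and choose one vertex from each, taking it in $I'$ when possible.

A chosen vertex of $I'$ misses all vertices of $J_1$ outside its component. So the number of vertices of $A-J_1$ that it misses is at most the number of vertices of $J_1$ in its component. Altogether, the chosen vertices of $I'$ miss at most $k$ vertices of $A-J_1$.

A component disjoint from $I'$ consists of vertices of $J_0$ with no neighbor in $I$. These are light by the maximality of $I$, so there is at most one such component. Its chosen vertex has at least $d/4$ neighbors in $A$.

Since $|J_1\cup B|+k\le6k<d/4$, some $a\in A-J_1-B$ is adjacent to all the chosen vertices. Let $J=J_1\cup\{a\}$. Every vertex of $I$ has a neighbor in $J$, and $G[J\cup I']$ is connected. As $I'$ is independent and $|J|=k+1$, there is a set $R_0\subseteq I'$ with $|R_0|\le k$ and $G[J\cup R_0]$ connected.

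Choose $R\subseteq I'$ with $|R|=|I|-(d-1)$ that contains $R_0$ and all the $x_z$. This is possible because $5k\le|I|-(d-1)\le|I'|$. Since $|R|>|I|/4$, every vertex of $A-B$ has a neighbor in $R$. Thus $S=J\cup R$ is a CDS. Moreover, $|A-J|=|I-R|=d-1$, so
\[
|S|=n-2(d-1)\le(d+1)/2\qquad\text{and}\qquad|S\cap K|\le k+1\le(\delta-1)/2.
\]

\head{Step 3. Finding a cycle on the remaining vertices.}
We use the wrapping device of~\cite{CSY}. Take the bipartite graph between $A-J-B$ and $I-R$. For each $z\in B-J_0$, replace $y_z$ and $y_z'$ by a single vertex adjacent to their common neighbors. Both sides now have $\nu=d-1-|B-J_0|\ge0.84d-1$ vertices. A vertex of $A-J-B$ misses at most $|I|/4\le3d/8$ vertices of the other side, and a vertex of the other side misses at most $2k$ vertices of $A-J-B$. Since $2\nu-3d/8-2k\ge\nu+1$, Lemma~\ref{MM} gives a hamiltonian cycle. Replacing each new vertex by its path $y_zzy_z'$, we obtain a cycle of $G$ with vertex set $V(G)-S$. So~\eqref{goal} holds, and Theorem~\ref{Oretype} is proved. \qed

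\end{document}
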